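\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}
\newcommand{\Qb}{\overline{\mathbb Q}}\newcommand{\p}{\mathfrak p}
\newcommand{\qf}{\mathsf Q}\newcommand{\pf}{\mathsf P}
\newcommand{\V}{\mathscr V}\newcommand{\cusp}{\mathscr S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\mult}{mult}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{N}\DeclareMathOperator{\I}{Im}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\eor}{\hfill$\square$}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
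\theoremstyle{remark}\newtheorem{remark}{Remark}[theorem]
\numberwithin{equation}{subsection}

\begin{document}
\title[Factorizations for Derivatives of Green's Functions]
{Gross--Zagier Factorizations for Derivatives of Automorphic Green's Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The CM values of principal higher Green's functions are essentially logarithms of algebraic numbers. We show that the CM values of their Maass derivatives also have prime factorizations. Up to a CM period and a contribution of bounded rank that plays the part of units, they are explicit finite combinations of constants attached to primes, and these constants are the same in all weights. This follows from a theorem on special points of orthogonal Shimura varieties over $\Q$, in any dimension $\ge2$: the extension classes belonging to a Hecke character of infinite order need at most one generator for each non-split place where the character is trivial. This is the number predicted by Beilinson's conjectures.
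\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Statement of results}
Let $k\ge2$ and $N\ge1$, and let $L_N$ be the ring of integral $2\times2$ matrices whose lower left entry is divisible by $N$. A \emph{Hecke relation} of weight $2k$ is a finitely supported sequence $\lambda=(\lambda_n)_{n\ge1}$ of rational numbers such that $\sum\lambda_na_n=0$ for every cusp form $\sum a_nq^n$ of weight $2k$ on $\varGamma_0(N)$. Its automorphic Green's function is
\begin{equation}\label{eq:G}
G_{k,\lambda}(z_1,z_2):=-\sum_{\substack{x\in L_N\\ \det x>0}}\lambda_{\det x}(\det x)^{k-1}Q_{k-1}(C_x),\qquad
C_x:=1+\frac{|z_1-xz_2|^2}{2\I z_1\I(xz_2)} .
\end{equation}
Here and below, $P_{k-1}$ and $Q_{k-1}$ are the Legendre functions of the first and second kinds. We call $G_{k,\lambda}$ \emph{regular} at a point if no term of Eq.~\ref{eq:G} is singular there.

\begin{theorem}[Gross--Zagier Conjecture {\cite[Theorem 1.5]{BLY}}]\label{thm:GZ}
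If $G_{k,\lambda}$ is regular at a pair of CM points of discriminants $d_1,d_2$, then $|d_1d_2|^{(k-1)/2}G_{k,\lambda}(z_1,z_2)$ is the logarithm of the absolute value of an algebraic number.\qed
\end{theorem}

This was conjectured in \cite{GZ,GKZ}. Geometric approaches are due to Zhang \cite{Zhang} and Mellit \cite{Mellit}, and Zhou \cite{Zhou} studied weight $4$ through explicit Kontsevich--Zagier integrals. After work of Viazovska \cite{Via}, Bruinier--Ehlen--Yang \cite{BEY} and Li \cite{Li}, the proof was completed by Bruinier--Li--Yang \cite{BLY}, who also gave prime factorizations of the algebraic numbers. More recently, Du \cite{Du} has obtained the related rational equivalences among Heegner cycles.

Theorem~\ref{thm:GZ} concerns only the constant term in the Taylor expansion of $G_{k,\lambda}$ at a CM point. Put $R_a=2iy\,\partial/\partial z+a$, where $y=\I z$. Let $D^0=1$, and let $D^a=R_{a-1}\cdots R_0$ and $D^{-a}=\overline{D^a}$ for $a>0$. The Maass derivatives
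\begin{equation}
G^{a,b}_{k,\lambda}:=D^a_{z_1}D^b_{z_2}G_{k,\lambda},\qquad |a|,|b|\le k-1,
\end{equation}
correspond to the entries of the matrix-valued Green's function of Brown and Fonseca \cite{BF}. Those authors interpret the entries as single-valued periods, and propose that Beilinson's conjectures should extend Theorem~\ref{thm:GZ} to the whole matrix. At a CM point, the entries considered below belong to extensions of motives of Hecke characters of infinite order, so there is no reason for them to be logarithms. We prove that they nevertheless factor over the primes.

To state the main result, we fix the following objects.
\begin{itemize}
\item A CM field $K$ with maximal real subfield $F$, and the quadratic space $W_0=(K,\qf)$ over $F$, where $\qf(x)=\alpha x\bar x$ and $\alpha\in F^\times$ is negative at exactly one real place $v_1$. We orient the plane $W_{0,v_1}$. We write $T=SO(W_0)$ for the norm one torus, $\A$ for the \emph{finite} ad\`eles of $F$, and $\mathfrak d$ for the different of $F$.
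\item An embedding $\sigma_v$ of $K$ above each real place $v$, and integers $m_v\ge0$, not all zero. We put $x^m=\prod_v\sigma_v(x)^{m_v}$.
\item A smooth character $\chi:T(\A)\to\Qb^\times$ with $\chi(h)=h^m$ for $h\in T(F)$.
\end{itemize}
Let $\Sigma_\chi$ be the set of primes $\p$ of $F$ that do not split in $K$ and for which $\chi$ is trivial on $T(F_\p)$. Its archimedean counterpart has cardinality
\begin{equation}
e_\chi:=\#\{v\mid\infty:\ m_v=0\}.
\end{equation}
For $\p\in\Sigma_\chi$, let $W^\p$ be the totally positive definite Hermitian line over $K$ that is isomorphic to $W_0$ at every finite place other than $\p$. We identify the two over $\A^\p$. For a Schwartz function $\varphi=\varphi_\p\otimes\varphi^\p$ on $W_0(\A)$ and $t=\qf(x)$ with $0\ne x\in W^\p$, set
\begin{equation}\label{eq:b}
b_\p(t,\varphi):=\Bigg[\sum_{j\ge0}\Nm\p^{\,j}\int_{\qf(x')\in t+\p^j\mathfrak d^{-1}}\varphi_\p(x')\,dx'\Bigg]\;x^m\int_{T(\A^\p)}\chi(h)^{-1}\varphi^\p(h^{-1}x)\,dh .
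\end{equation}
Set $b_\p(t,\varphi)=0$ for all other $t$. Both factors are finite sums, and the result does not depend on the choice of $x$.

\begin{definition}[Green Datum]\label{defn:datum}
A \emph{Green datum} $\mathbf d=(V,r,\Phi,\ell)$ consists of:
\begin{enumerate}[label=(GD\arabic*)]
\item a rational quadratic space $V=V_+\oplus\Res_{F/\Q}W_0$ of dimension $\ge4$, with $V_+$ positive definite;
\item a relation $\Phi=(\Phi_n)_{n>0}$ of degree $r\ge1$ on $V$ (Definition~\ref{defn:rel}), such that $\Phi_{\qf(y)}(y)=0$ for $0\ne y\in V_+$;
\item a harmonic polynomial $\ell$ of degree $r$ on $V$ that transforms by $h^m$ under $h\in T(F)$. Thus $\ell(y,x)=x^m\pf(y,\qf(x))$, where $\pf(y,t)$ is a polynomial in $y\in V_+$ and the conjugates of $t$.
\end{enumerate}
It is \emph{algebraic} if $\Phi$ and $\ell$ take values in $\Qb$.\eor
\end{definition}

A relation is essentially the principal part of a weakly holomorphic modular form. It determines an extension $\nu(\Phi)$ of variations of Hodge structure on the Shimura variety of $V$, with singularities on special divisors (Proposition~\ref{prop:nu}). The plane $W_{0,v_1}$ is a special point $z$, and every special point is of this form. The polynomial $\ell$ maps the fibre of $\nu(\Phi)$ at $z$ into the $\Qb$-vector space $J=\Ext^1(\one,M(1))$, where $M$ is the CM Hodge--de Rham structure of type $m$ (see \S\ref{subsec:not}). We define the \emph{value} and the \emph{multiplicities} of $\mathbf d$ by
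\begin{align}
\nu_\chi(\mathbf d)&:=\int_{T(F)\backslash T(\A)}\chi(h)^{-1}\,\ell_*\nu(h\Phi)(z)\,dh,\label{eq:nuchi}\\
\mult_{\chi,\p}(\mathbf d)&:=\sum_{y\in V_+}\sum_{t\gg0}\pf(y,t)\,b_\p\big(t,\Phi_{\qf(y)+\tr t}(y,\cdot)\big).\label{eq:mult}
\end{align}
These are again finite sums, and only finitely many multiplicities are non-zero.

\begin{theorem}[Factorization of Green Extensions]\label{thm:main}
There are elements $\Lambda_{\chi,\p}\in J$ for $\p\in\Sigma_\chi$, and a subspace $J_\chi^\infty\subset J$ of dimension at most $e_\chi$, such that
\begin{equation}\label{eq:main}
\nu_\chi(\mathbf d)\equiv\sum_{\p\in\Sigma_\chi}\mult_{\chi,\p}(\mathbf d)\,\Lambda_{\chi,\p}\pmod{J_\chi^\infty}
\end{equation}
for every algebraic Green datum $\mathbf d$. Neither $\Lambda_{\chi,\p}$ nor $J^\infty_\chi$ depends on $V$, $r$, $\Phi$ or $\ell$.\qed
\end{theorem}

Let $\chi_K$ be the unitary Hecke character of $K$ given on finite id\`eles by $a\mapsto\chi(a/\bar a)$, and let $S$ be a finite set of non-split primes of $F$. By the theorem, the linear combinations of values whose multiplicities are supported in $S$ span a space of dimension at most
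\begin{equation}
e_\chi+\#(S\cap\Sigma_\chi)=\ord_{s=0}L_S(\chi_K,s),
\end{equation}
where $L_S$ omits the Euler factors above $S$. This is the rank that Beilinson's conjectures assign to the $S$-integral extensions, in analogy with Dirichlet's unit theorem.

We now return to Eq.~\ref{eq:G}. Let $z_1,z_2$ be CM points with fields $K_1,K_2$, and let $d=[K_1K_2:\Q]/2$. Fix integers $(a,b)\ne(0,0)$, with $a+b\ne0$ if $K_1=K_2$. With $\eta$ the Dedekind eta function, put $\varpi_i=\pi|\eta(z_i)|^4$ and
\begin{equation}
\varpi:=(\varpi_1^a\varpi_2^b)^{\operatorname{sgn}(a+b)}\quad\text{if }a+b\ne0,\qquad \varpi:=0\quad\text{if }a+b=0 .
\end{equation}
As explained in \S\ref{subsec:Maass}, a function $G_{k,\lambda}$ regular at $(z_1,z_2)$ gives a Green datum $\mathbf d_{k,\lambda}$, with
\begin{equation}\label{eq:dk}
\begin{gathered}
V=(M_2(\Q),\det),\qquad r=2k-2,\qquad \Phi_n=\tfrac12\lambda_n1_{\widehat L_N},\\
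\ell=\ell^{a,b}:=D^a_{z_1}D^b_{z_2}\big[(\det x)^{k-1}P_{k-1}(C_x)\big].
\end{gathered}
\end{equation}
Let $\mathfrak X$ be the finite set of characters $\chi$ that have the type of $\ell^{a,b}$ and are trivial on the stabilizer of $\widehat L_N$. It does not depend on $k$ or $\lambda$.

\begin{theorem}[Factorization of Maass Derivatives]\label{thm:app}\leavevmode
\begin{enumerate}[label=\emph{(\alph*)}]
\item There are complex numbers $\mathscr L_{\chi,\p}$ and a $\Qb$-subspace $\mathscr U\subset\C$ such that
\begin{equation}\label{eq:app}
G^{a,b}_{k,\lambda}(z_1,z_2)\equiv\sum_{\chi\in\mathfrak X}\sum_{\p\in\Sigma_\chi}\mult_{\chi,\p}(\mathbf d_{k,\lambda})\,\mathscr L_{\chi,\p}\pmod{\Qb\varpi+\mathscr U}
\end{equation}
for all $k>\max(|a|,|b|)$ and all $\lambda$ with $G_{k,\lambda}$ regular at $(z_1,z_2)$. One has $\dim\mathscr U\le\#\mathfrak X$, and $\mathscr U=0$ if $|a|\ne|b|$ or $K_1=K_2$.
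\item As $k$ runs over all weights and $\lambda$ over the relations supported in $[1,X]$, these values span a $\Qb$-vector space of dimension $O(X^d/\log X)$.
\item For $N=1$, $\lambda=(1,0,0,\dots)$ and $\rho=e^{2\pi i/3}$, both
\[
5G^{2,0}_{3,\lambda}(i,\rho)+2G^{2,0}_{5,\lambda}(i,\rho)\quad\text{and}\quad 7G^{2,0}_{5,\lambda}(i,\rho)+4G^{2,0}_{7,\lambda}(i,\rho)
\]
are algebraic multiples of $\pi^2\eta(i)^8$.\qed
\end{enumerate}
\end{theorem}

The number of linearly independent Green's functions in part (b) is of order $X^2$, so the theorem produces many linear relations among periods of different weights. Part (c) displays two of them.

We do not evaluate the constants $\Lambda_{\chi,\p}$ or prove their linear independence, and we do not identify $J^\infty_\chi$ with $L$-values. Our statements concern Hodge--de Rham classes, not higher Chow groups. The pairs $(a,b)$ that we exclude belong to characters of finite order, as in Theorem~\ref{thm:GZ}. Lastly, for unramified data the bracket in Eq.~\ref{eq:b} is proportional to $(1+\ord_\p t)/2$, the deformation length of \cite{GZ,KRY}. So $\mult_{\chi,\p}$ should measure the ramification of the \'etale realization at $\p$. We neither prove nor use this interpretation.

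\subsection{Notational conventions}\label{subsec:not}
\begin{itemize}
\item $S(W)$ is the space of complex Schwartz functions on the finite ad\`elic points of a quadratic space $W$. A similitude $h$ acts by $(h\varphi)(x)=\varphi(h^{-1}x)$. Haar measures give rational volumes to compact open subgroups, and $T(F)\backslash T(\A)$ has volume $1$.
\item We put $G=SL_2(\A)$ and $n(\beta)=\left(\begin{smallmatrix}1&\beta\\0&1\end{smallmatrix}\right)$. Let $\psi$ be the character of $\A$ that equals $e^{-2\pi i\tr\beta}$ on $F$. Then $G$ acts on $S(W)$ by the Weil representation, with $n(\beta)$ multiplying by $\psi(\beta\qf(x))$. Spaces of odd dimension occur only over $\Q$, and for them the metaplectic cover is understood.
\item $\cusp_\kappa$ is the space of Hilbert cusp forms of weight $\kappa=(\kappa_v)$ on all congruence subgroups of $SL_2(F)$. The action $gf=f|_\kappa g^{-1}$ extends to $G$. We write $q^t=e^{2\pi i\tr(t\tau)}$. Let $\mathscr F$ be the ring of formal series in $q^t$ ($t\gg0$ or $t=0$) supported in some fractional ideal, and let $\mathscr F_+$ be the ideal of series without constant term. All other series are invertible.
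\item For $r=(r_v)\ne0$, let $\V_r=\V_r(W)$ be the dual of the space of polynomials on $\prod_vW_v$ that are harmonic and homogeneous of degree $r_v$ in each $x_v$. Evaluation at $x\in W$ is a vector $[x]\in\V_r$.
\item A \emph{Hodge--de Rham structure} is a mixed $\Q$-Hodge structure $H$ with a $\Qb$-form $H_{\rm dR}$ of the bifiltered space $H_\C$. A \emph{variation} is an admissible variation with a $\Qb$-model of its filtered connection. If $H$ is pure of weight $0$, then
\begin{equation}\label{eq:Ext}
\Ext^1(\one,H(1))=H_\C/(2\pi iH_\Q+F^1H_{\rm dR}).
\end{equation}
We extend the coefficients of these categories from $\Q$ to $\Qb$. For non-algebraic data we extend them to $\C$, so that $\nu_\chi(\mathbf d)\in J\otimes_{\Qb}\C$.
\item The tautological variations on orthogonal Shimura varieties have canonical $\Qb$-models, compatible with embeddings \cite{Har85}. Hodge tensors in their fibres at algebraic points are $\Qb$-rational, by the Kuga--Satake construction and \cite{Del}. Hence all morphisms of variations of Hodge structure between their tensor constructions respect the $\Qb$-models.
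\item $W_0$ is a Hodge--de Rham structure of weight $0$, with types $\pm(1,-1)$ on $W_{0,v_1}$. We let $M$ be the rank one quotient of $\bigotimes_v\operatorname{Sym}^{m_v}W_{0,v}$ defined by $x^m$. The Mumford--Tate group of $W_0$ lies in $\Res_{F/\Q}T$, so every $\ell$ as in (GD3) is a morphism from the fibre of $\V_r$ at $z$ to $M$.
\end{itemize}

\subsection{Plan of the proof}
In \S\ref{sec:2} we construct the extensions $\nu(\Phi)$, and move every Green datum to one fixed quadratic space $W_0\oplus U$ over $F$. This uses the embedding trick of Borcherds \cite{Bor98}. The idea of passing through Shimura varieties over $F$ comes from Li \cite{Li}.

In \S\ref{sec:3} we form a generating series of values, and try to divide it by the theta series of $U$. The obstruction lies in the coherent $H^1$ of a Hilbert modular variety, and accounts for $J^\infty_\chi$. When it vanishes, the quotient is the $q$-expansion of an extension of an incoherent representation of $G$ by cusp forms. Such extensions can be classified place by place, and each $\p\in\Sigma_\chi$ contributes one parameter.

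For characters of finite order, the role of this quotient is played by the incoherent Eisenstein series of Kudla--Rapoport--Yang \cite{KRY} and by the weight one harmonic Maass forms of Duke--Li \cite{DL} and Ehlen \cite{Ehl}. The local factor in Eq.~\ref{eq:b} is the Whittaker derivative of \cite{KRY}. Our viewpoint is also close to the generalized eigenforms of \cite{DLR}, and to Oh's cohomological treatment of harmonic Hilbert Maass forms \cite{Oh}.

\section{Green extensions and their transformations}\label{sec:2}
In this section, the indefinite quadratic spaces have signature $(n,2)$ at one real place and are positive definite at the others. We assume that either the base field is $\Q$ and $n\ge2$, or $n$ is even and $n\ge4$.

\subsection{Definition and existence of Green extensions}
Let $W$ be such a space over a totally real field $F$. Let $\mathbb D_W$ be a component of the space of oriented negative planes in $W_{v_1}$. Put $X=\varGamma\backslash\mathbb D_W$, where $\varGamma\subset SO(W)$ is a neat arithmetic group, which we shrink whenever necessary. A vector $x\ne0$ defines $Z(x)=\{z\in\mathbb D_W:z\perp x\}$. This is a divisor if $\qf(x)\gg0$, and is empty otherwise. We regard $\V_r$ as a variation of weight $0$, so that $[x]$ is a flat Hodge section along $Z(x)$.

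\begin{definition}[Divisor Functions and Relations]\label{defn:rel}
Let $\Phi=(\Phi_t)_{t\gg0}$ be a finitely supported family in $S(W)$. Its \emph{divisor function} is $c(x)=\Phi_{\qf(x)}(x)$, defined for $\qf(x)\gg0$. We call $c$ \emph{principal} (in degree $r$) if the cycle
\[
Z(c):=\sum_{x\bmod\varGamma}c(x)\,Z(x)\otimes[x]
\]
has class zero in $H^2(X,\V_r(1))$. We call $\Phi$ a \emph{relation} of degree $r$ if
\begin{equation}\label{eq:rel}
\sum_{t\gg0}\big(\text{coefficient of $q^t$ in }\mu(\Phi_t)\big)=0
\end{equation}
for every $SL_2(\mathcal O_F)$-equivariant linear map $\mu:S(W)\to\cusp_{r+\frac12\dim W}$.\eor
\end{definition}

Write $c^{t,\varphi}$ for the divisor function of the family whose only member is $\Phi_t=\varphi$.

\begin{theorem}[Funke--Millson {\cite[Theorem 1.1 and \S7]{FM}}]\label{thm:FM}
The series $\sum_{t\gg0}[Z(c^{t,\varphi})]q^t$ is a cusp form of weight $r+\frac12\dim W$ with values in $H^2(X,\V_r(1))$. It depends $SL_2(F)$-equivariantly on $\varphi\in S(W)$.\qed
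\end{theorem}

In \cite{FM} the coefficients are placed at $v_1$. At a definite place $v$, one multiplies the Gaussian by the harmonic tensor $[x_v]$, which raises the weight by $r_v$ and leaves the argument at $v_1$ unchanged. The constant terms vanish because $[0]=0$. It follows that the divisor function of a relation is principal.

\begin{proposition}[Green Extensions]\label{prop:nu}
Let $c$ be principal, and let $Z$ be a divisor containing the support of $Z(c)$. There is a unique extension $\nu(c)$ of $\one$ by $\V_r(1)$ on $X\smallsetminus Z$ whose residue is $Z(c)$.
\end{proposition}
\begin{proof}
Since $r\ne0$, we have $H^0(X,\V_r)=H^0(X\smallsetminus Z,\V_r)=0$. We also have $H^1(X,\V_r)=0$. Indeed, an irreducible lattice in a semisimple group of real rank $2$ has no first cohomology in any finite-dimensional complex representation \cite[Theorem IX.6.15]{Mar}. If $\varGamma$ is reducible, then $n=2$ and $\V_r=\operatorname{Sym}^r\boxtimes\operatorname{Sym}^r$, and the K\"unneth formula applies. The localization sequence
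\[
0\to H^1(X\smallsetminus Z,\V_r(1))\to H^2_Z(X,\V_r(1))\to H^2(X,\V_r(1))
\]
now shows that $Z(c)$ is the residue of a unique class, and that this is a Hodge class. As $H^0$ vanishes, Hodge classes in $H^1$ correspond bijectively to admissible extensions \cite{Saito}.

The underlying extension of filtered logarithmic connections is classified by an element of $F^0H^1_{\rm dR}(X\smallsetminus Z,\V_r(1))$. This element is $\Qb$-rational because its residue is. The resulting $\Qb$-model is unique, since the extension has no automorphisms.
\end{proof}

By uniqueness, $\nu(c)$ is linear in $c$ and compatible with similitudes of $W$ that preserve $\mathbb D_W$. We write $\nu(\Phi)=\nu(c)$. In the situation of Definition~\ref{defn:datum}, the point $z$ lies on $Z(x)$ only if $x\perp W_0$. So (GD2) ensures that all the fibres in Eq.~\ref{eq:nuchi} exist. The integrand there is $T(F)$-invariant, because $T(F)$ fixes $z$. Replacing $\Phi$ by $h\Phi$, with $h\in T(\A)$, multiplies both $\nu_\chi$ and $\mult_{\chi,\p}$ by $\chi(h)$.

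\subsection{Restriction formulae for Green extensions}
Let $W'=W_+\oplus\Res_{F/F'}W$ be a space over a subfield $F'\subset F$, with $W_+$ totally positive definite. Let $p:\V_{r'}(W')\to\V_r(W)$ be $SO(W)$-equivariant. By the decomposition of polynomials into harmonic ones, there is a polynomial $\pf$ with
\begin{equation}\label{eq:p}
p[(y,x)]=\pf(y,\qf(x))\,[x],\qquad y\in W_+,\ x\in W .
\end{equation}
For a family $\Phi'$ on $W'$, define a family on $W$ by
\begin{equation}\label{eq:push}
(p_*\Phi')_t:=\sum_{y\in W_+}\pf(y,t)\,\Phi'_{\qf(y)+\tr_{F/F'}t}(y,\cdot).
\end{equation}

\begin{lemma}[Restriction]\label{lm:res}\leavevmode
\begin{enumerate}[label=\emph{(\alph*)}]
\item Suppose that the divisor function of $\Phi'$ is principal and vanishes on $W_+$. Then that of $p_*\Phi'$ is principal, and $\nu(p_*\Phi')=p_*\big(\nu(\Phi')|_{\mathbb D_W}\big)$.
\item If $F'=\Q$ and $\Phi'$ is a relation, then $p_*\Phi'$ is a relation.
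\end{enumerate}
\end{lemma}
\begin{proof}
(a) None of the divisors that occur contains $\mathbb D_W$. The linear equation of $Z(y,x)$ restricts to that of $Z(x)$. So by Eq.~\ref{eq:p}, the extension on the right has the residue prescribed by $p_*\Phi'$. This residue therefore has class zero, and Proposition~\ref{prop:nu} gives the equality.

(b) Write $\pf(y,t)=\sum_jh_j(y)\pf_j(\qf(y),t)$, where the $h_j$ are linearly independent homogeneous harmonic polynomials. Put $\kappa_0=\frac12\dim W_++\deg h_j$ and $\kappa_v=\frac12\dim W+r_v$. The left-hand side of Eq.~\ref{eq:p} is harmonic in $(y,x)$, which means that
\[
\sum_{i}\Big(t_i\frac{\partial^2}{\partial t_i^2}+\kappa_i\frac{\partial}{\partial t_i}\Big)\pf_j=0 ,
\]
where $i$ runs over $0$ and the real places. This is the Rankin--Cohen condition (cf.\ \cite{Zag}). It says that the operator $\pf_j(\partial/\partial\tau_i)$, followed by restriction to the diagonal, is compatible with the vector field $\sum_i(\tau_i^2\partial/\partial\tau_i+\kappa_i\tau_i)$. Being homogeneous with constant coefficients, the operator is then $SL_2(\mathbb R)$-equivariant.

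Given $\mu$ as in Definition~\ref{defn:rel}, apply these operators to the products of $\mu(\varphi)=\sum\mu(\varphi)_tq^t$ with the theta series of $(W_+,h_j)$. We find that
\[
\varphi_+\otimes\varphi\longmapsto\sum_{y,t}\varphi_+(y)\,\pf(y,t)\,\mu(\varphi)_t\,q^{\qf(y)+\tr t}
\]
is an $SL_2(\Z)$-equivariant map into cusp forms of weight $r'+\frac12\dim W'$. Eq.~\ref{eq:rel} for this map and $\Phi'$ is Eq.~\ref{eq:rel} for $\mu$ and $p_*\Phi'$.
\end{proof}

From now on, $F$ is the field fixed in the introduction. We put
\begin{equation}
U:=(K^2,\ u_1\bar u_1+u_2\bar u_2),\qquad W:=W_0\oplus U,\qquad\theta(\phi):=\sum_{u\in U}\phi(u)q^{\qf(u)} .
\end{equation}
The map $\theta$ sends $S(U)$ equivariantly to Hilbert modular forms of parallel weight $2$.

\begin{lemma}[Theta Series Without Common Zeros]\label{lm:theta}
There is a finite-dimensional $SL_2(\mathcal O_F)$-stable subspace of $S(U)$ whose theta series have no common zero, either in the interior or at the cusps.
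\end{lemma}
\begin{proof}
For a lattice $L\subset U$, the series $\theta(1_{n\widehat L})$ tends to $1$ at any given interior point as $n\to\infty$. It equals $1$ at the cusp $\infty$, and $SL_2(F)$ permutes the cusps transitively. Hence the common zero sets of the stable finite-dimensional subspaces have empty intersection. They form a directed family of Zariski closed subsets of the Baily--Borel compactification of level one, so one of them is empty.
\end{proof}

\subsection{Reduction to a fixed space over $F$}
Let $S^0\subset S(W_0)$ consist of those $\varphi$ with $(g\varphi)(0)=0$ for all $g\in G$. An \emph{extreme datum} is a relation $\Phi$ of degree $m$ on $W$ with all $\Phi_t\in S^0\otimes S(U)$. Its value is defined by Eq.~\ref{eq:nuchi} with $\ell=\ell_m$, where $\ell_m(x,u):=x^m$. Its multiplicities are
\begin{equation}\label{eq:multex}
\mult_{\chi,\p}(\Phi):=\sum_{u\in U}\sum_{t\gg0}b_\p\big(t,\Phi_{t+\qf(u)}(\cdot,u)\big).
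\end{equation}
Extreme data form a vector space, on which these invariants are linear.

\begin{proposition}[Reduction to Extreme Data]\label{prop:red}
For every Green datum, there is an extreme datum with the same value and the same multiplicities.
\end{proposition}
\begin{proof}
We argue by induction on $r$. Put $V'=V\oplus\Res U=V_+\oplus\Res W$.

We first lift $\Phi$ to $V'$. We may assume that $\Phi_n$ is supported where $\qf\equiv n\pmod{\widehat\Z}$ and has parity $(-1)^r$, since the other components affect neither Eq.~\ref{eq:rel} nor the invariants. By Serre duality (\cite[Theorem 3.1]{Bor99}, \cite[Theorem 1.17]{Bru}), Eq.~\ref{eq:rel} then says that $\sum\Phi_nq^{-n}$ is the polar part of a weakly holomorphic $S(V)$-valued form $f$ for $SL_2(\Z)$. Restrict the theta series of Lemma~\ref{lm:theta} to the diagonal. They have no common zero and the open modular curve is affine, so there is a weakly holomorphic $S(U)$-valued form $f_U$ whose contraction with $\theta$ is $1$. By the residue theorem, the polar part of $f\otimes f_U$ is a relation of degree $r$ on $V'$.

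Choose $h\in T(\A)$ with $\chi(h)\ne1$. Apply $\varepsilon=(h-1)/(\chi(h)-1)$ to this relation, and call the result $\Phi'$. Its members lie in $S(V_+)\otimes S^0\otimes S(U)$. For the projection $p_0:[(w,u)]\mapsto[w]$ onto $\V_r(V)$ we have $p_{0*}\Phi'=\varepsilon\Phi$, and $\varepsilon$ changes no invariant.

Next we lift $\ell$. The polynomials $x^m\pf'(y,\qf(x)+\qf(u))$ on $V'$ form a space stable under the Laplacian and under multiplication by the quadratic form. So the harmonic projection of $x^m\pf(y,\qf(x)+\qf(u))$ has the form
\[
\ell'=x^m\pf'(y,\qf(x)+\qf(u)).
\]
It remains harmonic if $x^m$ is replaced by any harmonic polynomial of degree $m$ on $W$, because the differential equation for $\pf'$ is the same. Hence $\ell'=\ell_m\circ p$ for an $SO(W)$-equivariant map $p:\V_r(V')\to\V_m(W)$.

The restriction of $\ell'-\ell\circ p_0$ to $V$ is divisible by the quadratic form of $V$. The polynomials of degree $r$ on $V'$ with this property form an $SO(V)$-module whose constituents are spaces of harmonic polynomials of degree less than $r$. Therefore
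\begin{equation}\label{eq:dec}
\ell_m\circ p=\ell\circ p_0+\sum_{i\ge1}\ell_i\circ p_i ,
\end{equation}
where $p_i:\V_r(V')\to\V_{r_i}(V)$ is $SO(V)$-equivariant and $r_i<r$. Since $T(F)\subset SO(V)$, we may take each $\ell_i$ to transform by $h^m$. This forces $r_i\ge1$, so the sum is empty if $r=1$.

By Lemma~\ref{lm:res}, $p_*\Phi'$ is an extreme datum and each $(V,r_i,p_{i*}\Phi',\ell_i)$ is a Green datum. By the same lemma, the value of each datum obtained in this way equals the value of $(V',r,\Phi',\ell'')$, where $\ell''$ is the corresponding term of Eq.~\ref{eq:dec}. The same holds for the multiplicities, as one sees by substituting Eq.~\ref{eq:push} into Eqs.~\ref{eq:mult} and \ref{eq:multex}. So Eq.~\ref{eq:dec} expresses the invariants of $(V,r,\Phi,\ell)$ through those of an extreme datum and of Green data of lower degree.
\end{proof}

\section{Factorization formulae and their applications}\label{sec:3}
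In this section, $\kappa_v=m_v+1$. Let $\Pi$ be the largest quotient of $S(W_0)$ on which $T(\A)$ acts by $\chi$. The torus acts trivially on $S(W_0)/S^0$, and $\chi\ne1$, so $\Pi$ is also the largest such quotient of $S^0$.

An element $a\in K^\times$ acts on all our Hermitian spaces by multiplication, and hence on their Schwartz functions and on $\Pi$. We let it act on $q$-series by
\begin{equation}
(a*B)(\tau):=a^mB(a\bar a\tau).
\end{equation}
These actions intertwine $g\in G$ with its conjugate by $\operatorname{diag}(1,a\bar a)$. In particular, $K^\times$ acts on the group $\Ext^1_G(\Pi,\cusp_\kappa)$ of extensions of smooth representations.

\subsection{Extensions of an incoherent representation}
The character $\chi$ is unitary, and $\Pi=\bigotimes'_\p\Pi_\p$. We recall the local factors from \cite[\S\S1, 4]{JL} and \cite{Cas}. Each $\Pi_\p$ is a sum of at most two inequivalent irreducible representations of $SL_2(F_\p)$, which $K_\p^\times$ permutes transitively. There are three cases.
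\begin{itemize}
\item If $\p$ splits in $K$, then $\Pi_\p$ is the unitary principal series induced from $\chi_\p$. It is irreducible unless $\chi_\p$ has order $2$.
\item If $\p$ does not split and $\chi_\p\ne1$, then $\Pi_\p$ is supercuspidal.
\item If $\p\in\Sigma_\chi$, let $I(s)$ be unitarily induced from $\epsilon_\p|\cdot|^s$, where $\epsilon_\p$ is the quadratic character of $K_\p/F_\p$. Then $I(0)=R^+\oplus R^-$, with inequivalent irreducible summands. The map $\varphi\mapsto\big(g\mapsto(g\varphi)(0)\big)$ identifies $\Pi_\p$ with $R^+$, and the corresponding quotient of $S(W^\p_\p)$ with $R^-$.
\end{itemize}
We also use multiplicity one for cusp forms on $SL_2$ \cite{Ram}. In particular, $\cusp_\kappa$ is admissible, semisimple and multiplicity free. Fix an irreducible summand $\varrho$ of $\Pi$.

\begin{lemma}[Structure of $\Pi$]\label{lm:Pi}\leavevmode
\begin{enumerate}[label=\emph{(\alph*)}]
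\item For $t\gg0$, no non-zero linear form on $\Pi$ transforms by $\psi(\beta t)$ under all $n(\beta)$, $\beta\in F$.
\item One has $\Pi=\sum_{a\in K^\times}a\varrho$.
\item Let $\sigma\subset\cusp_\kappa$ be irreducible, with $\Ext^1_G(\varrho,\sigma)\ne0$. Then $\sigma\cong R^-\otimes\varrho^\p$ for a unique $\p\in\Sigma_\chi$, and $\Ext^1_G(\varrho,\sigma)$ is a line.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) As $F$ is dense in $\A$, such a form is a distribution supported on $\{x\in W_0(\A):\qf(x)=t\}$. Among the real places, $W_0$ fails to represent $t$ exactly at $v_1$. By the product formula it fails at some finite place too, so this set is empty.

(b) The finite id\`eles of $K$ permute the irreducible summands of $\Pi$ transitively, with an open stabilizer $H$. We must show that a character of the finite id\`eles that is trivial on $K^\times H$ is trivial. Such a character has finite order, and is trivial at the places above every split $\p$ with $\chi_\p^2\ne1$. The character $\chi_K$ has infinite order and is trivial on the id\`eles of $F$. By Hecke's equidistribution theorem, these places have density one in $K$, which proves the claim.

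(c) Cusp forms have non-zero Fourier coefficients, so by (a) the representation $\sigma$ does not occur in $\Pi$. Choose $\p$ with $\sigma_\p\not\cong\varrho_\p$. A splitting of an extension over $SL_2(F_\p)$ is unique, and hence is $G$-equivariant. Thus $\Ext^1_G(\varrho,\sigma)$ embeds into
\[
\Ext^1_{SL_2(F_\p)}(\varrho_\p,\sigma_\p)\otimes\Hom_{SL_2(\A^\p)}(\varrho^\p,\sigma^\p).
\]
So $\sigma^\p\cong\varrho^\p$, and $\varrho_\p$, $\sigma_\p$ have the same cuspidal support. They are therefore the two summands of a principal series. If $\p$ were split, $\sigma$ would occur in $\Pi$. Hence $\p\in\Sigma_\chi$ and $\sigma_\p=R^-$. The Jacquet module of $R^+$ is the character $\epsilon_\p$, so Frobenius reciprocity gives $\Ext^1(R^+,I(0))=\Ext^1_{F_\p^\times}(\epsilon_\p,\epsilon_\p)=\C$.
\end{proof}

An \emph{expansion} of an extension $0\to\cusp_\kappa\to E\to\Pi\to0$ is a linear map $\mathfrak q:E\to\mathscr F_+$ that commutes with all $n(\beta)$, $\beta\in F$, and restricts to the Fourier expansion on $\cusp_\kappa$. By Lemma~\ref{lm:Pi}(a), an extension has at most one expansion. Put
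\begin{equation}
B_\p(\varphi):=\sum_{t\gg0}b_\p(t,\varphi)q^t,\qquad\varphi\in\Pi .
\end{equation}
A given $t$ is represented by at most one of the spaces $W^\p$. For fixed $\varphi$, all the $B_\p(\varphi)$ are supported in one fractional ideal. So infinite linear combinations of the $B_\p$ make sense.

\begin{proposition}[Classification of Expansions]\label{prop:class}
Let $E$ be an extension of $\Pi$ by $\cusp_\kappa$ that has a $K^\times$-invariant class and an expansion $\mathfrak q$. Then there are numbers $c_\p\in\C$ and an $SL_2(\widehat{\mathcal O}_F)$-equivariant section $\mathfrak s:\Pi\to E$ such that
\begin{equation}\label{eq:class}
\mathfrak q(\mathfrak s(\varphi))=\sum_{\p\in\Sigma_\chi}c_\p B_\p(\varphi).
\end{equation}
\end{proposition}
\begin{proof}
We first construct an extension $E_\p$ for each $\p\in\Sigma_\chi$. Take the holomorphic sections $f(s)$ of $I(s)$ with $f(0)\in R^+$, modulo those with $f(0)=0$ and $f'(0)\in R^+$. They form an extension
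\begin{equation}\label{eq:loc}
0\to R^-\to\widetilde R\to R^+\to0 .
\end{equation}
The standard sections $f_\varphi(s)$, whose restrictions to $SL_2(\mathcal O_\p)$ do not depend on $s$, split it over $SL_2(\mathcal O_\p)$.

Let $w_t(s,f)=\int f(wn(\beta),s)\psi(-t\beta)\,d\beta$ be the Whittaker integral, where $w$ is the Weyl element and $t\ne0$. For a Schwartz function $\varphi$ on either of the two local Hermitian lines, $f_\varphi(wn(\beta),s)$ is a constant times $\max(1,|\beta|)^{-s}\int\varphi(x)\psi(\beta\qf(x))\,dx$. Integrating over the shells $|\beta|=\Nm\p^{\,j}$, we obtain
\begin{equation}\label{eq:Whit}
w_t(s,f_\varphi)=\gamma\,(1-\Nm\p^{-s})\sum_{j\ge0}\Nm\p^{\,j(1-s)}\int_{\qf(x)\in t+\p^j\mathfrak d^{-1}}\varphi(x)\,dx ,
\end{equation}
where $\gamma\ne0$ depends only on the line.

Now let $t=\qf(x)$ with $0\neq x\in W^\p_\p$. Then $w_t(0,\cdot)$ vanishes on $R^+$. On $R^-$ it is the local density of $t$, which is a multiple of $\int_{T(F_\p)}\varphi(h^{-1}x)\,dh$ by a non-zero constant independent of $t$. So the derivative of $w_t$ at $s=0$ is a Whittaker functional on $\widetilde R$ that extends this orbital integral on $R^-$. On the standard sections over $R^+$, it is a fixed non-zero multiple of the bracket in Eq.~\ref{eq:b}.

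The sequence in Eq.~\ref{eq:loc} does not split. Otherwise, these functionals would vanish on a copy of $R^+$ inside $\widetilde R$. For each $\varphi_\p$ the bracket would then be the orbital integral of a fixed Schwartz function, and so would be bounded in $t$. But for the characteristic function of a lattice, the terms with $j\le\ord_\p t$ are bounded below by a positive constant. Hence the bracket is unbounded as $t\to0$.

The theta series of $W^\p$ with harmonic polynomial $x^m$, averaged against $\chi^{-1}$, define a non-zero $G$-map
\[
\vartheta:R^-\otimes\Pi^\p\to\cusp_\kappa .
\]
Up to a constant, its coefficient at $\qf(x)$ is $x^m\int_{T(\A)}\chi(h)^{-1}\varphi(h^{-1}x)\,dh$. Let $E_\p$ be the push-out of $\widetilde R\otimes\Pi^\p$ along a suitable non-zero multiple of $\vartheta$. By the preceding computation, $E_\p=\Pi\oplus\cusp_\kappa$ as a vector space, with action and expansion
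\[
g(\varphi,f)=(g\varphi,\ gf+e_\p(g,\varphi)),\qquad \mathfrak q(\varphi,f)=B_\p(\varphi)+f .
\]
The cocycle $e_\p(g,\cdot)$ vanishes when $g_\p\in SL_2(\mathcal O_\p)$.

The class of $E_\p$ is $K^\times$-invariant. Indeed, conjugation by $\operatorname{diag}(1,a\bar a)$ acts on the whole family $I(s)$, it induces the action of $a$ on both $R^+$ and $R^-$, and $\vartheta(a\varphi)=a*\vartheta(\varphi)$. The class is non-zero, because $\vartheta$ is a split injection on some irreducible summand. By Lemma~\ref{lm:Pi}(b), an invariant class is determined by its restriction to $\varrho$. So the restriction of $E_\p$ to $\varrho$ spans the line in Lemma~\ref{lm:Pi}(c) that belongs to $\p$.

Since $\cusp_\kappa$ is admissible, it is also the product of its irreducible summands $\sigma$ in the category of smooth representations. Thus $\Ext^1_G(\varrho,\cusp_\kappa)=\prod_\sigma\Ext^1_G(\varrho,\sigma)$ is the product of these lines. Let $(c_\p)$ be the coordinates of $E$ in this product. The cocycle $\sum c_\p e_\p$ is a finite sum at each $g$, and vanishes on $SL_2(\widehat{\mathcal O}_F)$. It defines a smooth extension with an invariant class and with expansion $\sum c_\p B_\p(\varphi)+f$. This extension agrees with $E$ on $\varrho$, and hence is isomorphic to $E$. Eq.~\ref{eq:class} follows from the uniqueness of expansions.
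\end{proof}

The archimedean places enter through coherent cohomology. Put
\[
\mathscr H:=\varinjlim H^1(\overline Y,\omega^\kappa(-\partial)),
\]
where $\overline Y$ runs over smooth toroidal compactifications of the Hilbert modular varieties of neat congruence subgroups of $SL_2(F)$, and $\partial$ is the boundary divisor. The transition maps are injective. Both $G$ and $K^\times$ act on $\mathscr H$, as they do on $\cusp_\kappa$.

\begin{lemma}[Archimedean Contribution]\label{lm:arch}
The linear maps $\Pi\to\mathscr H$ that commute with $G$ and $K^\times$ form a space of dimension at most $e_\chi$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:Pi}(b), it suffices to show that $\varrho$ occurs at most $e_\chi$ times in $\mathscr H$. The kernel of $H^1(\omega^\kappa(-\partial))\to H^1(\omega^\kappa)$ is a quotient of the space $H^0(\partial,\omega^\kappa)$ of constant terms. That space vanishes unless $\kappa$ is parallel. If $\kappa$ is parallel, then $\kappa\ge2$, and the space is a sum of principal series with non-tempered Satake parameters. So the tempered representation $\varrho$ does not occur in the kernel.

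Every class in the image is represented by a square-integrable harmonic form \cite{Har90}. The residual spectrum of $SL_2$ consists of the constants, so only cusp forms can contribute $\varrho$. A harmonic $(0,1)$-form is a sum of components indexed by the real places. The component at $v$ is holomorphic of weight $\kappa_w$ at each $w\ne v$, and antiholomorphic of weight $2-\kappa_v$ at $v$. For a non-zero cusp form this requires $\kappa_v=1$. For each such $v$, the representation $\varrho$ occurs at most once, by multiplicity one.
\end{proof}

\subsection{Generating series and the proof of Theorem~\ref{thm:main}}
A finitely supported family $\Phi$ in $S^0\otimes S(U)$ gives a collection $\mathbf c=(c_h)_{h\in T(\A)}$, where $c_h$ is the divisor function of $h\Phi$. Let $\mathscr C$ be the vector space of these collections. We call $\mathbf c$ principal if every $c_h$ is principal in degree $m$. For such $\mathbf c$, Eq.~\ref{eq:nuchi} with $\ell=\ell_m$ defines $\nu_\chi(\mathbf c)$.

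Fix a linear form $\xi$ on $J\otimes_{\Qb}\C$. Extend $\xi\circ\nu_\chi$ in any way to a linear form $\Xi$ on $\mathscr C$, and put
\begin{equation}
A(\varphi,\phi):=\sum_{t\gg0}\Xi(\mathbf c^{t,\varphi\otimes\phi})\,q^t\in\mathscr F_+,\qquad\varphi\in S^0,\ \phi\in S(U).
\end{equation}
This map commutes with $n(\beta)$ for $\beta\in F$. We call a multilinear map from Schwartz functions to $\mathscr F_+$ \emph{modular} if its values are cusp forms and it is $SL_2(F)$-equivariant.

Suppose that a linear form on $\mathscr C$ vanishes on the principal collections. It then factors through $\prod_h\varinjlim_\varGamma H^2(X,\V_m(1))$. By Theorem~\ref{thm:FM}, each component of the generating series in this product is a cusp form, of a level independent of $h$. Hence \emph{the generating series of such a linear form is modular}. In particular, $\xi$ determines $A$ up to a modular map.

\begin{lemma}[Functional Equations Modulo Cusp Forms]\label{lm:A}
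For $h\in T(\A)$ and $a\in K^\times$, the following maps are modular, of weights $\kappa+2$, $\kappa+2$ and $\kappa+4$ respectively:
\begin{gather}
A(h\varphi,\phi)-\chi(h)A(\varphi,\phi),\label{eq:A1}\\
a^{-1}*A(a\varphi,a\phi)-A(\varphi,\phi),\label{eq:A2}\\
\delta A(\varphi,\phi,\phi'):=A(\varphi,\phi)\theta(\phi')-A(\varphi,\phi')\theta(\phi).\label{eq:A3}
\end{gather}
\end{lemma}
\begin{proof}
For principal $\mathbf c$, we have $\nu_\chi(h\mathbf c)=\chi(h)\nu_\chi(\mathbf c)$. The similitude $a$ of $W$ preserves $\mathbb D_W$, fixes $z$, and satisfies $\ell_m\circ a=a^m\ell_m$. So $\nu_\chi(a\mathbf c)=a^m\nu_\chi(\mathbf c)$. Thus Eqs.~\ref{eq:A1} and \ref{eq:A2} are generating series of linear forms that vanish on principal collections.

For Eq.~\ref{eq:A3}, consider $W'=W_0\oplus U\oplus U$. It contains two copies of $W$, whose domains both pass through $z$. Let $p_1,p_2:\V_m(W')\to\V_m(W)$ be induced by the two orthogonal projections. By Eq.~\ref{eq:push}, $\delta A$ is the generating series of the linear form $\Xi\circ p_{1*}-\Xi\circ p_{2*}$ on collections for $W'$. These collections vanish on $U\oplus U$, by the definition of $S^0$. Moreover $\ell_m\circ p_1=\ell_m\circ p_2$. So Lemma~\ref{lm:res}(a) shows that the linear form vanishes on principal collections, and Theorem~\ref{thm:FM} for $W'$ applies.
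\end{proof}

\begin{proposition}[Division by Theta Series]\label{prop:div}
For all $\xi$ in a subspace of codimension at most $e_\chi$, there are numbers $c_\p$ and an $SL_2(\mathcal O_F)$-equivariant map $\mu:S^0\otimes S(U)\to\cusp_{\kappa+2}$ such that
\begin{equation}\label{eq:div}
A(\varphi,\phi)=\theta(\phi)\sum_{\p\in\Sigma_\chi}c_\p B_\p(\varphi)+\mu(\varphi\otimes\phi).
\end{equation}
\end{proposition}
\begin{proof}
\emph{The obstruction.} By Lemma~\ref{lm:theta}, we may choose finitely many $\phi_i$ such that the forms $\theta_i=\theta(\phi_i)$ have no common zero. We number them so that $\theta_1$ is invertible in $\mathscr F$. Fix $\varphi\in S^0$, and work at a level that fixes $\varphi$ and the $\phi_i$. The quotients
\[
\frac{\delta A(\varphi,\phi_i,\phi_j)}{\theta_i\theta_j}
\]
are sections of $\omega^\kappa(-\partial)$ over $\{\theta_i\theta_j\ne0\}\subset\overline Y$. They form a \v Cech cocycle, since their $q$-expansions are $A(\varphi,\phi_i)/\theta_i-A(\varphi,\phi_j)/\theta_j$. Let $o(\varphi)\in\mathscr H$ be its class.

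Enlarging the set of the $\phi_i$ does not change $o(\varphi)$. Adding a modular map to $A$ changes the cocycle by a coboundary. So $o$ depends only on $\xi$, and does so linearly. By Lemma~\ref{lm:A}, it factors through $\Pi$ and commutes with $K^\times$ and with $SL_2(F)$, which is dense in $G$. By Lemma~\ref{lm:arch}, the condition $o=0$ defines a subspace of codimension at most $e_\chi$. We assume this condition from now on.

\emph{The extension.} Let $\widetilde E$ be the space of pairs $(\varphi,B)\in S^0\times\mathscr F_+$ such that
\begin{equation}\label{eq:E}
\mu_{\varphi,B}(\phi):=A(\varphi,\phi)-B\,\theta(\phi)\in\cusp_{\kappa+2}\qquad\text{for all }\phi\in S(U).
\end{equation}
The pairs with $\varphi=0$ are exactly those with $B\in\cusp_\kappa$, because the $\theta_i$ have no common zero.

Every $\varphi$ occurs in some pair. Indeed, the cocycle above has the form $s_i-s_j$, with $s_i$ a section over $\{\theta_i\ne0\}$. For any $\phi$, the sections
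\[
\theta(\phi)s_i+\delta A(\varphi,\phi,\phi_i)/\theta_i
\]
agree on overlaps, and so glue to a cusp form. This cusp form is $\mu_{\varphi,B}(\phi)$ for $B=A(\varphi,\phi_1)/\theta_1-s_1$.

Let $g\in SL_2(F)$ and $(\varphi,B)\in\widetilde E$, and put $C(\phi)=A(g\varphi,\phi)-g\,\mu_{\varphi,B}(g^{-1}\phi)$. The equivariance of $\delta A$ gives $C(\phi)\theta(\phi')=C(\phi')\theta(\phi)$. Hence $C=B'\theta$ with $B'=C(\phi_1)/\theta_1$, and we set $g(\varphi,B)=(g\varphi,B')$. In other words,
\begin{equation}\label{eq:act}
\mu_{g(\varphi,B)}=g\circ\mu_{\varphi,B}\circ g^{-1}.
\end{equation}
This defines an action of $SL_2(F)$ on $\widetilde E$ that extends the usual action on $\cusp_\kappa$. The pair $(\varphi,B)$ is fixed by any congruence subgroup that fixes $\varphi$, $\phi_1$ and $\mu_{\varphi,B}(\phi_1)$. By strong approximation, the action extends to a smooth action of $G$. The map $(\varphi,B)\mapsto B$ commutes with $n(\beta)$, because $A$ does.

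By Eq.~\ref{eq:A1}, the pairs $(\varphi,0)$ with $\varphi\in\ker(S^0\to\Pi)$ form a subrepresentation of $\widetilde E$. The quotient $E$ is an extension of $\Pi$ by $\cusp_\kappa$, with expansion $(\varphi,B)\mapsto B$. By Eq.~\ref{eq:A2}, the map $(\varphi,B)\mapsto(a\varphi,a*B)$ preserves $\widetilde E$ and intertwines $g$ with its conjugate by $\operatorname{diag}(1,a\bar a)$. So the class of $E$ is $K^\times$-invariant.

Proposition~\ref{prop:class} now gives an $SL_2(\mathcal O_F)$-equivariant section $\varphi\mapsto\big(\varphi,\sum c_\p B_\p(\varphi)\big)$ of $\widetilde E\to S^0$. In view of Eqs.~\ref{eq:E} and \ref{eq:act}, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\xi$ be as in Proposition~\ref{prop:div}, and let $\Phi$ be an extreme datum. Its collection is principal, since every $h\Phi$ is a relation. So $\xi(\nu_\chi(\Phi))$ is the sum over $t$ of the coefficient of $q^t$ in $A(\Phi_t)$. The map $\mu$ in Eq.~\ref{eq:div} extends equivariantly to $S(W)$, by complete reducibility under $SL_2(\widehat{\mathcal O}_F)$. By Eq.~\ref{eq:rel}, it contributes nothing to this sum. Comparing with Eq.~\ref{eq:multex}, we get
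\begin{equation}\label{eq:xi}
\xi(\nu_\chi(\Phi))=\sum_{\p\in\Sigma_\chi}c_\p\mult_{\chi,\p}(\Phi).
\end{equation}
By Proposition~\ref{prop:red}, the same equation holds for all Green data.

Let $\mathscr G\subset J\oplus\bigoplus_\p\Qb$ be spanned by the vectors $\big(\nu_\chi(\mathbf d),(\mult_{\chi,\p}(\mathbf d))_\p\big)$ of the algebraic Green data, and put $J^\infty_\chi=\mathscr G\cap J$. By Eq.~\ref{eq:xi}, this space is annihilated by a space of linear forms of codimension at most $e_\chi$. So $\dim J^\infty_\chi\le e_\chi$. The quotient $\mathscr G/J^\infty_\chi$ is the graph of a linear map from a subspace of $\bigoplus_\p\Qb$ to $J/J^\infty_\chi$. Extend this map to all of $\bigoplus_\p\Qb$, and let the $\Lambda_{\chi,\p}$ be lifts of the images of the basis vectors. This gives Eq.~\ref{eq:main}.
\end{proof}

\subsection{Maass derivatives of automorphic Green's functions}\label{subsec:Maass}
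For $V=(M_2(\Q),\det)$, we have $\mathbb D_V=\mathfrak H\times\mathfrak H$ and $Z(x)=\{z_1=xz_2\}$. The function $1_{\widehat L_N}$ is $\varGamma_0(N)$-invariant in the Weil representation. So any $\mu$ as in Definition~\ref{defn:rel} sends it to a cusp form of weight $2k$ on $\varGamma_0(N)$, and the family $\Phi$ in Eq.~\ref{eq:dk} is a relation.

We identify $\V=\V_{2k-2}$ with the polynomials in $X_1,X_2$ of degree at most $2k-2$ in each variable. At $(z_1,z_2)$, it has the basis
\[
(X_1-z_1)^{k-1+a}(X_1-\bar z_1)^{k-1-a}(X_2-z_2)^{k-1+b}(X_2-\bar z_2)^{k-1-b},\qquad|a|,|b|\le k-1,
\]
with Hodge types $(a+b,-a-b)$. The expression $(\det x)^{k-1}P_{k-1}(C_x)$ is the zonal harmonic polynomial in $x$. Its derivatives $\ell^{a,b}$ are multiples of the dual basis, and they have algebraic coefficients at CM points.

For a weight $0$ structure $H$, Eq.~\ref{eq:Ext} shows that $u\mapsto u+\bar u$ induces a natural map
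\[
\Ext^1(\one,H(1))\to H_\C/\big(F^1H_{\rm dR}+\overline{F^1H_{\rm dR}}\big).
\]
We apply this to $M$, and project to the line on which the coefficients act through $\Qb\subset\C$. At a CM point, $\ell^{a,b}(F^1\V_{\rm dR})$ equals $\Qb\varpi_1^a\varpi_2^b$ if $a+b>0$, and is zero otherwise. This is because algebraic modular forms of weight $2$ take values in $\Qb|\eta(z_i)|^4$ at $z_i$. We thus obtain a $\Qb$-linear map, independent of $k$,
\[
\operatorname{sv}:J\to\C/\Qb\varpi .
\]
The next lemma is a version of the description of Green's functions as single-valued periods in \cite{Mellit,BF}. We prove it in our normalization.

\begin{lemma}[Green's Functions as Single-Valued Periods]\label{lm:sv}
If $G_{k,\lambda}$ is regular at a CM point $z=(z_1,z_2)$, then $G^{a,b}_{k,\lambda}(z)\equiv\operatorname{sv}\big(\ell^{a,b}_*\nu(\Phi)(z)\big)\pmod{\Qb\varpi}$.
\end{lemma}
\begin{proof}
Locally, lift the section $1$ of $\one$ to a flat rational section $e_B$ of the extension, and to a section $e_F$ of $F^0$ that is algebraic over $\Qb$. The fibres of $\nu(\Phi)$ are represented by
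\[
u=e_F-e_B=\sum_{i,j}u_{ij}(z)(X_1-z_1)^i(X_2-z_2)^j .
\]
Let $\tilde u$ be obtained by replacing $u_{ij}$ with $\partial_1^i\partial_2^ju_{00}/(i!\,j!)$. Griffiths transversality says that $\partial_1u_{ij}=(i+1)u_{i+1,j}$ and $\partial_2u_{ij}=(j+1)u_{i,j+1}$ for $i+j<2k-2$. Hence $\tilde u-u\in F^1$.

The differential operator $u\mapsto\tilde u-u$ is $SL_2\times SL_2$-equivariant with rational coefficients, and so is algebraic over $\Qb$ \cite{Har85}. It kills flat sections, and therefore factors through $\nabla u=\nabla e_F$. So $\tilde u-u$ is algebraic over $\Qb$, and after changing $e_F$ we may assume that $u=\tilde u$.

This normalized $u$ is holomorphic, and is unique up to flat sections in $2\pi i\V_\Q$. Thus $\mathcal G:=\ell^{0,0}(u+\bar u)$ is single-valued. Moreover $\partial_iu$ is divisible by $(X_i-z_i)^{2k-2}$. So $\ell^{a,b}(\partial_1u)=0$ for $a<k-1$, and likewise in the second variable. In the range $|a|,|b|\le k-1$, the Maass operators may therefore be applied as if $u$ were constant:
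\begin{equation}\label{eq:DD}
D^a_{z_1}D^b_{z_2}\mathcal G=\ell^{a,b}(u+\bar u),\qquad 4(\I z_1)^2\frac{\partial^2\mathcal G}{\partial z_1\partial\bar z_1}=k(k-1)\mathcal G .
\end{equation}

It remains to show that $\mathcal G=G_{k,\lambda}$. Fix $z_2$. The function $\mathcal G$ depends only on $u$ modulo $F^1$, so near a puncture we may compute it with $e_F$ in the canonical extension. Each pair $\pm x$ with $\det x=n$ contributes $\lambda_n[x]\log(z_1-xz_2)$ to $u$, and hence $\lambda_nn^{k-1}\log|z_1-xz_2|^2$ to $\mathcal G$, up to bounded terms. These are also the singularities of Eq.~\ref{eq:G}.

The residue of the extension at a cusp is a Hodge class in a structure of weight $2k-2>0$, and so it vanishes. We may thus choose $e_B$ invariant under the local monodromy. The $u_{ij}$ are then holomorphic at the cusp, which gives $\mathcal G=O(y^{k-1})$.

So $\mathcal G-G_{k,\lambda}$ is a smooth automorphic eigenfunction with eigenvalue $k(k-1)>0$, whose Fourier expansions contain no growing term. It tends to zero at the cusps, and vanishes by the maximum principle. Eq.~\ref{eq:DD} now gives the lemma.
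\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:app}]
(a) If $K_1\ne K_2$, then left and right multiplication make $V$ a line over $K=K_1K_2$, and $V=\Res W_0$. If $K_1=K_2=K$, then $F=\Q$ and $V=V_+\oplus W_0$, where $V_+$ is spanned by the $x$ with $xz_2=z_1$. In the second case, regularity is the condition in (GD2).

Rotations through $\beta_1$ and $\beta_2$ about $z_1$ and $z_2$ turn the negative plane through $(\beta_1+\beta_2)/2$, and its complement through $(\beta_1-\beta_2)/2$. They act on $\ell^{a,b}$ with frequencies $a$ and $b$. So $\ell^{a,b}$ satisfies (GD3), with $m=(|a+b|,|a-b|)$ in the first case and $m=|a+b|$ in the second. By our assumptions $m\ne0$. Also $e_\chi\le1$, with equality only if $K_1\ne K_2$ and $|a|=|b|$.

Fourier inversion on $T(F)\backslash T(\A)$ gives $\ell^{a,b}_*\nu(\Phi)(z)=\sum_{\chi\in\mathfrak X}\nu_\chi(\mathbf d_{k,\lambda})$. Apply $\operatorname{sv}$ to Eq.~\ref{eq:main}, sum over $\chi$, and use Lemma~\ref{lm:sv}. This proves Eq.~\ref{eq:app}, with $\mathscr L_{\chi,\p}$ a lift of $\operatorname{sv}(\Lambda_{\chi,\p})$ and $\mathscr U$ a lift of $\sum_\chi\operatorname{sv}(J^\infty_\chi)$.

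(b) The elements $t$ that contribute to Eq.~\ref{eq:mult} lie in a fractional ideal $\mathfrak a$ independent of $k$ and $\lambda$. They are totally positive, of trace at most $X$. If $b_\p(t,\cdot)\ne0$, then $W_0$ does not represent $t$ at $\p$. Apart from finitely many $\p$, this forces $\p\mid t\mathfrak a^{-1}$, so that $\Nm\p=O(X^d)$. There are $O(X^d/\log X)$ such primes.

(c) There are no cusp forms of level $1$ in weights $6$, $10$ and $14$, so $\lambda$ is a Hecke relation for $k=3,5,7$. Here $K=\Q(\zeta)$ with $\zeta=e^{\pi i/6}$, $F=\Q(\sqrt3)$, and $L_1$ is a module over $\mathcal O_K=\Z[i]\otimes\Z[\rho]$. The two conjugates of $\qf(x)$ are $\frac12(1\pm C_x)\det x$, and $\qf(L_1)\subset\mathfrak d^{-1}=\frac1{2\sqrt3}\mathcal O_F$. Since $R_1R_0C_x=0$, we have
\[
\ell^{2,0}(x)=(\det x)^{k-3}P''_{k-1}(C_x)\,\big[(\det x)R_0C_x\big]^2 .
\]
The last factor is a constant multiple of $x^m=\Nm_{K/\Q(i)}(x)^2$.

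The totally positive elements of $\mathfrak d^{-1}$ of trace $1$ are $t_n=\frac12(1+n/\sqrt3)$, for $n\in\{-1,0,1\}$. So up to a factor independent of $k$,
\[
\mult_{\chi,\p}(\mathbf d_{k,\lambda})=\sum_{n=-1}^{1}P''_{k-1}(n/\sqrt3)\,b_\p(t_n,1_{\widehat L_1}).
\]
The unit $1+\zeta$ preserves $L_1$. Its norm to $F$ is $2+\sqrt3=t_1/t_{-1}$, and its norm to $\Q(i)$ is $i$. By Eq.~\ref{eq:b}, it follows that $b_\p(t_1,1_{\widehat L_1})=-b_\p(t_{-1},1_{\widehat L_1})$. For odd $k$ the polynomial $P''_{k-1}$ is even, so only the term $n=0$ survives.

By (a), $G^{2,0}_{k,\lambda}(i,\rho)$ is therefore congruent to $P''_{k-1}(0)$ times a fixed constant, modulo $\Qb\pi^2\eta(i)^8$. For $k=3,5,7$ we have $P''_{k-1}(0)=3,\ -15/2,\ 105/8$, which gives the two relations.
\end{proof}

\begin{remark}
Part (c) can be tested numerically. Differentiating Eq.~\ref{eq:G} term by term gives
\[
G^{2,0}_{k,\lambda}(i,\rho)=-2\sum_{n\ge2}Q''_{k-1}\Big(\frac n{\sqrt3}\Big)\sum_{\substack{u^2+w^2=n^2-3\\ w\text{ odd}}}(u^2-w^2).
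\]
Truncating at $n=40$, the two combinations are approximately $357.60$ and $280.970$, while $\pi^2\eta(i)^8\approx1.197317$. This suggests that the algebraic factors are $896/3$ and $704/3$. Our proof does not determine them.\eor
\end{remark}

\end{document}
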